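# The exact integrability threshold for regular stochastic flows of jump diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider SDEs in $\mathbb R^d$ driven by a Brownian motion and a Poisson random measure, with predictable coefficients that satisfy the usual $L^2$ Lipschitz conditions. Bondi and Priola constructed a regular stochastic flow when the coefficients are deterministic and the small-jump coefficient is Lipschitz in $L^p$ for every $p\ge2$. We determine the exact amount of integrability needed. For $d=1$ the $L^2$ conditions suffice. For $d\ge2$, a Lipschitz condition with Young function $\Phi$ guarantees a regular flow if and only if $\int_1^\infty (u/\Phi(u))^{1/(d-1)}du<\infty$. Thus a single exponent $p>d$ is enough, and $p=d$ is not. The flow exists for every predictable control, which answers a question left open by Bondi and Priola. We also show that their Dynamic Programming Principle holds for Borel data under the $L^2$ conditions alone.

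## 1. Introduction

In this paper we find the optimal moment condition under which a Lipschitz SDE with jumps generates a regular stochastic flow. The equation is

$$dX_t=b(t,X_t)\,dt+\alpha(t,X_t)\,dW_t+\int_{U_0}g(X_{t-},t,z)\,\widetilde N(dt,dz)+\int_{U\setminus U_0}f(X_{t-},t,z)\,N(dt,dz),\tag{1}$$

with $X_s=x\in\mathbb R^d$ and $0\le s\le t\le T$. A *regular flow* is a version $X^{s,x}_t$ of the solution which, outside one null set, is càdlàg in $s$ and $t$, continuous in $x$, and satisfies the flow identity (see Definition 1).

Bondi and Priola [BP, Theorems 1 and 2] proved that a regular flow exists if the coefficients are deterministic and $g$ satisfies Lipschitz and growth conditions in $L^p(\nu)$ for all $p\ge2$, where $\nu$ is the characteristic measure of $N$. We allow predictable coefficients. In addition to the $L^2$ conditions, we consider the single bound

$$\int_{U_0}\Phi\Big(\frac{|g(x,t,z)-g(y,t,z)|}{|x-y|}\Big)\nu(dz)\le K_t,\qquad x\ne y.\tag{2}$$

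Here $\Phi$ is a Young function: it is convex on $[0,\infty)$ and vanishes exactly at $0$. For $d\ge2$, we prove that (2) guarantees a regular flow **if and only if** $\Phi$ satisfies Calderón's condition

$$\int_1^\infty\Big(\frac{u}{\Phi(u)}\Big)^{1/(d-1)}du<\infty .\tag{3}$$

For $\Phi(u)=u^p$ this means $p>d$, and for $\Phi(u)=u^d\log^\gamma(e+u)$ it means $\gamma>d-1$. For $d=1$, condition (2) is not needed. In particular, the classical $L^2$ conditions yield a regular flow on the line but not in the plane.

**Novelty and significance of the flow theorem.** The main difficulty is the dependence on $s$. In [BP] it is handled by a three-point càdlàg criterion, which uses high moments and the independence of solutions over disjoint time intervals. Neither is available here. Nor can we write $X^{s,\cdot}_t=X^{0,\cdot}_t\circ(X^{0,\cdot}_s)^{-1}$, since the jump maps need not be invertible.

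We instead surround a solution by a tube that traps every other solution entering it, whenever that solution was started. The tube is widened at a sequence of stopping times. A quadratic bootstrap shows that these times occur at a bounded rate, however many solutions are involved (Lemma 6). By Brouwer's theorem, about $r^{-d}$ tubes of initial radius $r$ cover a given ball at all times, and a $d$-th moment estimate keeps all of them thin. This proves the result under an oscillation condition more general than (2)–(3), whose exponent is also optimal. Section 2 states the results, Sections 3 and 4 construct the flow, and Section 5 establishes the thresholds.

**Consequences for the DPP.** For controlled equations, [BP, Section 5.2] obtains a regular flow for step controls and leaves general predictable controls open. Corollary 11 covers all of them. In Section 6 we also remove from the Dynamic Programming Principle (DPP) of [BP] the higher moments, the convexity of the control set, and the continuity assumptions on the rewards and in the control variable. That proof adapts the classical conditioning and selection method [BS, ST, ET, CTT]; see [GW] for another DPP with Lévy noise.

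**Remark 1.** We comment on earlier work on flows.

- For a fixed initial time, continuity in $x$ follows from Kolmogorov's test when $p>d$; see Fujiwara and Kunita [FK] and [Ku]. This gives no regularity in $s$.
- Kager and Scheutzow [KS] obtain regularity in $s$ for autonomous equations $dX=l(X_-)\,dZ$ driven by a finite-dimensional semimartingale.
- Leahy and Mikulevičius [LM, Section 3.1] allow predictable coefficients. They require the jump maps to be uniformly bi-Lipschitz diffeomorphisms, and they use the inverse flow.
- Condition (3) comes from the theory of Sobolev functions [Ca, KKM]. For its counterpart for random fields with Orlicz increments, see Talagrand [Ta] and Bednorz [Be]. Lemmas 9 and 10 below are forms of Calderón's embedding and of its known sharpness.
- Hypothesis 2 is modelled on the $d$-absolute continuity of [Ma]. Covering arguments for the growth of sets under continuous flows appear in [CSS].

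## 2. Preliminaries and main results on the regular flow

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfy the usual hypotheses. It carries a Brownian motion $W$ and the counting measure $N$ of a stationary Poisson point process on $(U,\mathcal U)$, both relative to $(\mathcal F_t)$. The characteristic measure $\nu$ is $\sigma$-finite, and $\nu(U\setminus U_0)<\infty$. The points $(t,z)$ of $N$ are called *atoms*. Almost surely, distinct atoms occur at distinct times. We write $B(x,r)$ for a closed ball.

The coefficients may depend on $\omega$. They are jointly measurable, with $(t,\omega)$ carrying the predictable $\sigma$-algebra.

**Hypothesis 1.** The map $f$ is continuous in $x$. There is a predictable process $K\ge1$ with $\int_0^TK_t\,dt<\infty$ a.s. such that, for all $\omega,t,x,y$,

$$|b(t,0)|+|\alpha(t,0)|^2+\int_{U_0}|g(0,t,z)|^2\nu(dz)\le K_t,\qquad |b(t,x)-b(t,y)|\le K_t|x-y|,$$

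$$|\alpha(t,x)-\alpha(t,y)|^2+\int_{U_0}|g(x,t,z)-g(y,t,z)|^2\nu(dz)\le K_t|x-y|^2 .$$

Under Hypothesis 1, equation (1) has a pathwise unique solution from any stopping time $\beta$ and any $\mathcal F_\beta$-measurable initial value. See [GK], and [IW, Section IV.9] for the large jumps.

Let $\mathcal D_0$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$ with the uniform norm $\|\cdot\|$. Let $\mathcal C_0=C(\mathbb R^d;\mathcal D_0)$, with the topology of locally uniform convergence. The following notion is that of [BP].

**Definition 1.** A jointly measurable field $X^{s,x}_t$, with $X^{s,x}_t=x$ for $t\le s$, is a *regular stochastic flow* generated by (1) if:

1. each $X^{s,x}$ solves (1) from $(s,x)$;
2. almost surely, $s\mapsto X^s:=(x\mapsto X^{s,x}_\cdot)$ is a càdlàg map from $[0,T]$ to $\mathcal C_0$;
3. almost surely, $X^{s,x}_t=X_t^{u,X^{s,x}_u}$ for all $x$ and all $s\le u\le t$;
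4. $s\mapsto X^s\in\mathcal C_0$ is continuous in probability.

As in [BP], one may require (1) to hold on a single almost sure event. It suffices to take, for each $(s,x)$, the version of the compensated integral determined by the other terms of the equation.

Put $\operatorname{osc}(x,r;t,z)=\sup\{|g(y,t,z)-g(y',t,z)|:y,y'\in B(x,r)\}$.

**Hypothesis 2.** The map $g$ is continuous in $x$, and for all $\omega,t,x$ and $r>0$,

$$\int_{U_0}\Big(\frac{\operatorname{osc}(x,r;t,z)}{r}\Big)^{d}\,1_{\{\operatorname{osc}(x,r;t,z)>r\}}\,\nu(dz)\le K_t .\tag{4}$$

**Theorem 1.** *Under Hypotheses 1 and 2, equation (1) generates a regular stochastic flow. Almost surely, $s\mapsto X^s$ is continuous at every time that carries no atom. If $\beta$ is a stopping time and $\xi$ is $\mathcal F_\beta$-measurable, then $X^{\beta(\omega),\xi(\omega)}(\omega)$ is the solution starting from $(\beta,\xi)$.*

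**Theorem 2.** *Let $\Phi$ be a Young function.*

*(a) If $d=1$, the conclusions of Theorem 1 hold under Hypothesis 1 alone.*

*(b) If $d\ge2$ and (3) holds, they hold under Hypothesis 1 and (2).*

*(c) If $d\ge2$ and (3) fails, there are deterministic, time-independent coefficients satisfying Hypothesis 1 and (2) for which, for every $t\in(0,T]$, the field $x\mapsto X^{0,x}_t$ has no continuous modification. One can take $\alpha=f=0$, and $g$ bounded and smooth in $x$.*

**Theorem 3.** *Let $d\ge2$. There are deterministic coefficients, with $g$ smooth in $x$, which generate no regular flow although they satisfy Hypothesis 1, condition (2) with $\Phi(u)=u^d$, and (4) with the exponent $d$ replaced by any $q\in(0,d)$ (with a constant depending on $q$).*

Optimality here refers to classes of equations. We do not claim that (4) is necessary for an individual equation.

## 3. Existence of the regular flow for SDEs with small jumps

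In this section $f\equiv0$, and Hypotheses 1 and 2 hold. Stopping times take values in $[0,T]\cup\{\infty\}$, and $\inf\emptyset=\infty$. Statements conditional on $\mathcal F_\sigma$ refer to the event $\{\sigma\le T\}$. Time intervals are intersected with $[0,T]$. We measure time by the clock $A_t=\int_0^tK_r\,dr$, and set

$$\sigma^h=\sup\{t\le T:A_t\le A_\sigma+h\},\qquad \infty^h=T.$$

A *solution* $Y$ is a solution of (1) started at a stopping time $\beta_Y$, its *birth time*. We denote by $Y^{\beta,\xi}$ the solution born at $\beta$ from $\xi$. Almost surely, after its birth a solution jumps only at atoms $(t,z)$ with $z\in U_0$, and there

$$\Delta Y_t=g(Y_{t-},t,z).\tag{5}$$

### 3.1 Escape times and tubes

**Lemma 4.** *Let $Y,Z$ be solutions born by time $\sigma$, and let $D=Y-Z$. Let $\rho>0$ be $\mathcal F_\sigma$-measurable with $\rho\ge|D_\sigma|$. For $h>0$ and $\eta\in(0,1]$,*

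$$\mathbb P\Big(\sup_{[\sigma,\sigma^h]}|D-D_\sigma|\ge\eta\rho\,\Big|\,\mathcal F_\sigma\Big)\le\frac{40h}{\eta^2},\qquad \mathbb P\Big(\sup_{[\sigma,\sigma^h]}|Y^{\sigma,0}|\ge1\,\Big|\,\mathcal F_\sigma\Big)\le40h .$$

*Proof.* We may assume $h\le1/40$. Let $S_n=n\wedge\sup_{[\sigma,\sigma^h]}|D-D_\sigma|$, and stop $D$ when $|D-D_\sigma|$ reaches $n$. Hypothesis 1 and Doob's inequality give

$$\mathbb E[S_n^2|\mathcal F_\sigma]\le(2h^2+8h)\,\mathbb E[(\rho+S_n)^2|\mathcal F_\sigma]\le20h\big(\rho^2+\mathbb E[S_n^2|\mathcal F_\sigma]\big).$$

Hence $\mathbb E[S_n^2|\mathcal F_\sigma]\le40h\rho^2$. Let $n\to\infty$ and apply Markov's inequality. The second bound follows in the same way from linear growth, with $D=Y^{\sigma,0}$ and $\rho=1$. ∎

Fix a countable family $\mathcal Y$ of solutions. Let $Z$ be any solution, let $\sigma\ge\beta_Z$ be a stopping time, and let $\rho>0$ be $\mathcal F_\sigma$-measurable. For $Y\in\mathcal Y$ and $D=Y-Z$, define the stopping times

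$$e_Y=\inf\{t\ge\sigma\vee\beta_Y:|D_t|\le\rho\},\qquad \tau_Y=\inf\{t\ge e_Y:|D_t-D_{e_Y}|\ge\rho/2\}.$$

The *escape time* is $\tau(Z,\sigma,\rho)=\inf_{Y\in\mathcal Y}\tau_Y$.

The *tube* of $(Z,\sigma,\rho)$ is the sequence $(\tau_k,\rho_k)_{k\ge0}$ given by $\tau_0=\sigma$, $\rho_0=\rho$ and

$$\tau_{k+1}=\tau(Z,\tau_k,\rho_k),\qquad \rho_{k+1}=8\rho_k+4O_{k+1}.$$

Here $O_{k+1}=\operatorname{osc}(Z_{t-},2\rho_k;t,z)$ if $t=\tau_{k+1}>\tau_k$ carries an atom $(t,z)$ with $z\in U_0$, and $O_{k+1}=0$ otherwise. Thus $\rho_k$ is $\mathcal F_{\tau_k}$-measurable, and

$$\rho_k\le\rho_{k+1}\le16\rho_k\max\{1,\,O_{k+1}/(2\rho_k)\}.\tag{6}$$

**Lemma 5.** *Almost surely, the following hold for every $Y\in\mathcal Y$, with $D=Y-Z$.*

*(i) If $\beta_Y\le\sigma$ and $|D_\sigma|\le\rho/4$, then $|D_t|\le3\rho_k/4$ for all $k$ and all $t\in[\tau_k,\tau_{k+1})$.*

*(ii) If $s\ge\beta_Y$, $s\in[\tau_j,\tau_{j+1})$ and $|D_s|\le\rho_j$, then $|D_t|\le2\rho_k$ whenever $t\ge s$ and $t\in[\tau_k,\tau_{k+1})$.*

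*Proof.* Suppose that $e_Y<\tau_{k+1}$ at stage $k$. Then $|D_t|\le|D_{e_Y}|+\rho_k/2\le2\rho_k$ on $[e_Y,\tau_{k+1})$. If $\tau_{k+1}\le T$, formula (5) gives

$$|D_{\tau_{k+1}}|\le2\rho_k+O_{k+1}=\rho_{k+1}/4 .$$

So $e_Y=\tau_{k+1}$ at the next stage. A stage with $\tau_{k+1}=\tau_k$ only increases the radius. Both claims follow by induction. ∎

The key point of the next lemma is that its constant does not depend on $\mathcal Y$.

**Lemma 6.** *There is $C_1=C_1(d)$ such that, for all $Z,\sigma,\rho$ and $h>0$,*

$$\mathbb P\big(\tau(Z,\sigma,\rho)\le\sigma^h\,\big|\,\mathcal F_\sigma\big)\le C_1h .$$

*Proof.* First let $\mathcal Y$ have $n<\infty$ elements. Let $\pi(h)$ be the smallest constant that bounds the left side for all $Z,\sigma,\rho$. The function $\pi$ is nondecreasing. Lemma 4, applied at the times $e_Y$, gives $\pi(h)\le160nh$. We claim that, for some $c=c(d)\ge1$,

$$\pi(2h)\le c\,\big(h+\pi(h)^2\big).\tag{7}$$

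Let $\eta=2^{-12}$, and let $G\subset B(0,1)$ be a finite $\eta$-net of $B(0,1)$. For $v\in G$, let $Z^v$ be born at $\sigma$ from $Z_\sigma+\rho v$, and let $(\tau^v_k,\rho^v_k)$ be the tube of $(Z^v,\sigma,2\eta\rho)$. For each $v$ we bound the conditional probabilities of three events.

(a) *$|Z^v_t-Z_t-\rho v|\ge\eta\rho$ for some $t\in[\sigma,\sigma^{2h}]$.* By Lemma 4, the probability is at most $80h/\eta^2$.

(b) *$\tau^v_{k+1}\le\sigma^{2h}$ and $O^v_{k+1}>2\rho^v_k$, for $k=0$ or $k=1$.* This requires an atom with $\tau_k^v<t\le\sigma^{2h}$ and $\operatorname{osc}(Z^v_{t-},2\rho^v_k;t,z)>2\rho^v_k$. By the compensation formula and (4), the probability is at most $4h$.

(c) *$\tau^v_3\le\sigma^{2h}$.* Then at least two of the three increments $A_{\tau^v_{k+1}}-A_{\tau^v_k}$, $k=0,1,2$, are at most $h$. By successive conditioning, the probability is at most $3\pi(h)^2$.

Suppose that none of these events occurs for any $v$. Take $Y\in\mathcal Y$ with $s:=e_Y\le\sigma^{2h}$, and choose $v\in G$ with $|Y_s-Z_s-\rho v|\le\eta\rho$. Then $|Y_s-Z^v_s|\le2\eta\rho=\rho_0^v$. Lemma 5(ii) and (6) give

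$$|Y_t-Z^v_t|\le2\cdot16^2\cdot2\eta\rho=1024\,\eta\rho,\qquad t\in[s,\sigma^{2h}].$$

On this interval we therefore have $|(Y_t-Z_t)-(Y_s-Z_s)|\le1026\,\eta\rho<\rho/2$. By right-continuity, $\tau_Y>\sigma^{2h}$. This proves (7).

Let $h_1=1/(4c^2)$. By (7), if $h\le h_1$ and $\pi(h)\le1/(2c)$, then $\pi(2h)\le1/(2c)$. Since $\pi(0+)=0$, repeated doubling shows that $\pi(h)\le1/(2c)$ for all $h\le h_1$. For such $h$, (7) now yields $\pi(h)\le ch+\pi(h)/2$, that is, $\pi(h)\le2ch$. Hence $\pi(h)\le4c^2h$ for all $h>0$.

Now let $\mathcal Y$ be countable. If $\tau(Z,\sigma,\rho)\le\sigma^h$ and $h'>h$, then $\tau_Y\le\sigma^{h'}$ for some $Y$. Exhaust $\mathcal Y$ by finite families, and then let $h'\downarrow h$. ∎

**Lemma 7.** *Let $\lambda=2\cdot16^d(C_1+1)$. If $\rho$ is deterministic, then*

$$\mathbb E\big[e^{-\lambda A_T}\rho_k^d\,1_{\{\tau_k\le T\}}\big]\le2^{-k}\rho^d .$$

*In particular, almost surely only finitely many $\tau_k$ are finite.*

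*Proof.* Let $L=e^{-\lambda(A_{\tau_{k+1}}-A_{\tau_k})}1_{\{\tau_{k+1}\le T\}}$. By Lemma 6,

$$\mathbb E[L|\mathcal F_{\tau_k}]\le\int_0^\infty\lambda e^{-\lambda h}C_1h\,dh=C_1/\lambda .$$

By the compensation formula and (4),

$$\mathbb E\Big[L\Big(\frac{O_{k+1}}{2\rho_k}\Big)^d1_{\{O_{k+1}>2\rho_k\}}\Big|\mathcal F_{\tau_k}\Big]\le\mathbb E\Big[\int_{\tau_k}^Te^{-\lambda(A_t-A_{\tau_k})}K_t\,dt\,\Big|\,\mathcal F_{\tau_k}\Big]\le\frac1\lambda .$$

Together with (6), these bounds give $\mathbb E[L(\rho_{k+1}/\rho_k)^d|\mathcal F_{\tau_k}]\le1/2$. Iterating proves the estimate. The last assertion follows because $\rho_k\ge\rho$. ∎

### 3.2 Equicontinuity, uniformly in the initial time

For $R\in\mathbb N$ and a stopping time $\sigma\le T$, let

$$\zeta_R(\sigma)=T\wedge\inf\big\{t\ge\sigma:\ |Y^{\sigma,x}_t-x|>9R\text{ for some }x\in\mathbb Q^d\cap B(0,16R)\big\}.$$

Apply Lemma 6 to the family $\{Y^{\sigma,x}:x\in\mathbb Q^d\}$, with $Z=Y^{\sigma,0}$ and $\rho=16R$. Together with Lemma 4, it gives

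$$\mathbb P(\zeta_R(\sigma)<\sigma^h|\mathcal F_\sigma)\le(C_1+40)h .$$

Set $\sigma^R_0=0$ and $\sigma^R_{m+1}=\zeta_R(\sigma^R_m)$, and fix $h$ with $(C_1+40)h\le1/2$. By the conditional Borel–Cantelli lemma, $\sigma^R_{m+1}\ge(\sigma^R_m)^h$ infinitely often. Since $A_T<\infty$, almost surely $\sigma^R_m=T$ for all large $m$. Define

$$\mathcal Y_0=\{Y^{\sigma^R_m,x}:R\ge1,\ m\ge0,\ x\in\mathbb Q^d\}.$$

**Proposition 8.** *Let $\mathcal Y\supset\mathcal Y_0$ be countable. Almost surely, the following hold.*

*(E) For all $R,\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that, for all $s\in[0,T]$ and all $Y,Y'\in\mathcal Y$ born by time $s$,*

$$|Y_s|\le R,\quad|Y_s-Y'_s|\le\delta\quad\Longrightarrow\quad\sup_{t\ge s}|Y_t-Y'_t|\le\varepsilon .$$

*(D) The set $\{Y_s:Y\in\mathcal Y_0,\ \beta_Y\le s\}$ is dense in $\mathbb R^d$ for every $s\in[0,T]$. The set $\{Y_{s-}:Y\in\mathcal Y_0,\ \beta_Y<s\}$ is dense for every $s\in(0,T]$.*

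*Proof.* Fix $R\in\mathbb N$ and $m\ge0$, and write $\sigma=\sigma^R_m$ and $Z^v=Y^{\sigma,v}$. For $r\in(0,1)$, choose $G_r\subset\mathbb Q^d\cap B(0,16R)$, with at most $c_d(R/r)^d$ points, such that the open balls of radius $r$ centred in $G_r$ cover $B(0,16R)$.

For $v\in G_r$, consider the tube $(\tau^v_k,\rho^v_k)$ of $(Z^v,\sigma,8r)$. Let $n_v$ be the last $k$ with $\tau_k^v\le T$. Put $\bar\rho_v=\rho^v_{n_v}$ and $\varepsilon_r=2\max_{v\in G_r}\bar\rho_v$.

*Step I: $\varepsilon_r\to0$ in probability as $r\to0$.* By Lemma 7,

$$\mathbb E\Big[e^{-\lambda A_T}\sum_{v\in G_r}\bar\rho_v^{\,d}\,1_{\{n_v>n\}}\Big]\le c_d(8R)^d\,2^{-n}.$$

Hence $\max\{\bar\rho_v:n_v>n\}\to0$ in probability as $n\to\infty$, uniformly in $r$. It remains to treat the tubes with $n_v\le n$, for fixed $n$.

Apply Lemmas 5(ii) and 7 to the tube of $(Y^{\sigma,0},\sigma,16R)$. They show that all the paths $Z^v$, $v\in\mathbb Q^d\cap B(0,16R)$, are bounded by one a.s. finite random variable $R'$. Let $w(u)$ be the supremum of $\operatorname{osc}(x,u;t,z)$ over $|x|\le R'$ and over all atoms with $z\in U_0$.

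We claim that $w(0+)=0$ a.s. Given $M\in\mathbb N$ and a rational $\varepsilon>0$, cover $B(0,M)$ by finitely many balls $B(x_i,\varepsilon/2)$. By (4) and $A_T<\infty$, only finitely many atoms satisfy $\operatorname{osc}(x_i,\varepsilon;t,z)>\varepsilon$ for some $i$. For each of these atoms, $g(\cdot,t,z)$ is uniformly continuous on compact sets. For all the other atoms, $\operatorname{osc}(x,u;t,z)\le\varepsilon$ when $|x|\le M$ and $u\le\varepsilon/2$. The claim follows.

The nondecreasing function $\Theta(u)=8u+4w(2u)$ satisfies $\Theta(0+)=0$ and $\rho^v_{k+1}\le\Theta(\rho^v_k)$. Therefore

$$\max\{\bar\rho_v:n_v\le n\}\le\Theta^{\circ n}(8r)\longrightarrow0\quad\text{a.s. as }r\to0 .$$

*Step II: the tubes cover $B(0,R)$.* Let $s\in[\sigma,\sigma^R_{m+1})$ and $|y|\le R$. Take a continuous partition of unity $(\chi_v)_{v\in G_r}$ on $B(0,16R)$ such that $\chi_v$ vanishes outside $B(v,r)$. Set $F(x)=\sum_v\chi_v(x)Z^v_s$.

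By the definition of $\zeta_R$, we have $|F(x)-x|\le9R+r$. So $x\mapsto x+y-F(x)$ maps $B(0,16R)$ into itself, and Brouwer's theorem gives a point $x$ with $F(x)=y$.

Fix $v$ with $\chi_v(x)>0$, and let $k$ satisfy $s\in[\tau^v_k,\tau^v_{k+1})$. Every $v'$ with $\chi_{v'}(x)>0$ has $|v'-v|\le2r=\rho^v_0/4$. Lemma 5(i) then gives $|Z^{v'}_s-Z^v_s|\le3\rho_k^v/4$. By convexity, $|y-Z^v_s|\le3\rho^v_k/4$.

If $Y\in\mathcal Y$ is born by time $s$ and $|Y_s-y|\le2r$, it follows that $|Y_s-Z^v_s|\le\rho^v_k$, and Lemma 5(ii) applies. We have thus found $v\in G_r$ such that

$$|y-Z^v_s|\le\varepsilon_r,\qquad\text{and}\qquad |Y_s-y|\le2r\ \Longrightarrow\ \sup_{t\ge s}|Y_t-Z^v_t|\le\varepsilon_r .\tag{8}$$

*Step III: conclusion.* For each $(R,m)$, choose a sequence $r\to0$ along which $\varepsilon_r\to0$ a.s. For each $R$, only finitely many of the intervals $[\sigma_m^R,\sigma_{m+1}^R)$ are nonempty. Hence (8) gives (E) and the first part of (D) for $s<T$. Both are immediate for $s=T$.

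For the second part of (D), choose $m$ with $\sigma^R_m<s\le\sigma^R_{m+1}$, and apply (8) at times $s_i\uparrow s$. Since $G_r$ is finite, some $v$ occurs infinitely often. For this $v$ we have $|y-Z^v_{s-}|\le\varepsilon_r$. ∎

### 3.3 Construction of the flow and regularity in $s$

We work on the event where Proposition 8 and (5) hold for $\mathcal Y_0$. Outside it we put $\phi_{s,t}(x)=x$.

Given $(s,x)$, use (D) to choose $Y^n\in\mathcal Y_0$, born by time $s$, with $Y^n_s\to x$. By (E), the paths $Y^n$ converge uniformly on $[s,T]$, and the limit does not depend on the chosen sequence. Call it $\phi_{s,t}(x)$, and put $\phi_{s,t}(x)=x$ for $t<s$. Then $\phi_s(x):=\phi_{s,\cdot}(x)$ belongs to $\mathcal D_0$. Passing to the limit in (E), we get

$$|x|<R,\quad|x-x'|<\delta\quad\Longrightarrow\quad\sup_{s}\|\phi_s(x)-\phi_s(x')\|\le\varepsilon .\tag{9}$$

Since $Y^n_u\to\phi_{s,u}(x)$, the same sequence can be used at any time $u\ge s$. This gives $\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u}$ for $s\le u\le t$.

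For an arbitrary solution $Y$, apply (E) to $\mathcal Y_0\cup\{Y\}$. We obtain, almost surely,

$$Y_t=\phi_{s,t}(Y_s)\qquad\text{for all }\beta_Y\le s\le t\le T.\tag{10}$$

This proves Point 1 of Definition 1 and the last assertion of Theorem 1.

By the equicontinuity (9), it is enough to check the regularity in $s$ for each fixed $x$. As $s'\downarrow s$, the flow identity and (9) give

$$\|\phi_s(x)-\phi_{s'}(x)\|\le\sup_{s\le t\le s'}|\phi_{s,t}(x)-x|+\|\phi_{s'}(\phi_{s,s'}(x))-\phi_{s'}(x)\|\longrightarrow0 .$$

For left limits at $s>0$, fix $\varepsilon>0$ and $R>|x|$, and take $\delta<\varepsilon$ as in (9). By (D), some $Y\in\mathcal Y_0$ born before $s$ satisfies $|Y_{s-}-x|<\delta$. Let $\hat Y$ equal $x$ on $[0,s)$ and $Y$ on $[s,T]$. If $s'<s$ is close to $s$, then $|Y_t-x|<\delta$ on $[s',s)$. Since $Y_t=\phi_{s',t}(Y_{s'})$ for $t\ge s'$, estimate (9) gives $\|\phi_{s'}(x)-\hat Y\|\le2\varepsilon$. So $\phi_{s'}(x)$ is Cauchy in $\mathcal D_0$ as $s'\uparrow s$, and the left limit exists.

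If $s$ carries no atom, then $Y_s=Y_{s-}$, and therefore $\|\phi_s(x)-\hat Y\|\le\varepsilon$ as well. Thus $s\mapsto\phi_s$ is continuous at such times. A fixed time almost surely carries no atom, so Point 4 follows.

Finally, $\phi_{s,t}(x)$ is a random variable for each $(s,t,x)$, by (10). Approximating $s$ and $t$ from above, and $x$ arbitrarily, by grid points gives joint measurability. This proves Theorem 1 when $f\equiv0$.

## 4. Existence of the regular flow for SDEs with large jumps

We use interlacing, as in [IW] and [BP, Section 4]. Let $\phi$ be the flow of Section 3. Let $(\theta_n,z_n)$, $1\le n\le M$, be the atoms with $z_n\notin U_0$, in increasing order of time, and put $\theta_0=0$. The maps $F_n(x)=x+f(x,\theta_n,z_n)$ are continuous. No member of $\mathcal Y_0$ jumps at $\theta_n$, so no path $\phi_s(x)$ does.

Set $X^s=\phi_s$ for $s\ge\theta_M$. Proceeding backwards in $n$, set $X^s=\Gamma_n(\phi_s)$ for $s\in[\theta_{n-1},\theta_n)$, where

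$$\Gamma_n(\psi)(x)_t=\begin{cases}\psi(x)_t,&t<\theta_n,\\ X_t^{\theta_n,\,F_n(\psi(x)_{\theta_n})},&t\ge\theta_n.\end{cases}$$

If $X^{\theta_n}\in\mathcal C_0$, then $\Gamma_n$ is a continuous map of $\mathcal C_0$ into itself. By backward induction, $s\mapsto X^s$ is càdlàg in $\mathcal C_0$ and is continuous at times without atoms. The same induction gives the flow identity.

Let $\beta$ be a stopping time and let $\xi$ be $\mathcal F_\beta$-measurable. By (10), the process $X^{\beta,\xi}$ solves the small-jump equation between consecutive times $\beta\vee\theta_n$. At each $\theta_n>\beta$ it makes the jump prescribed by $f$. Hence it solves (1). Joint measurability and Point 4 follow as before. Theorem 1 is proved. ∎

## 5. Proof of the thresholds

### 5.1 Sufficiency: Theorem 2(a) and (b)

Let $\Psi(u)=\Phi(u)+u^2$ in case (b), and $\Psi(u)=u^2$ in case (a). For $m\in\mathbb Z$, let $\omega_m$ be the $\ell^{d/(d-1)}$ norm of the sequence $(2^k\Psi(2^k)^{-1/d})_{k\ge m}$.

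For $d=1$ this is the supremum norm, and $\omega_m=2^{-m}$. For $d\ge2$, comparison on dyadic intervals shows that (3) is equivalent to

$$\sum_{k\ge1}\big(2^{kd}/\Phi(2^k)\big)^{1/(d-1)}<\infty.\tag{11}$$

In both cases, therefore, $\omega_m<\infty$ for all $m$, and $\omega_m\to0$ as $m\to\infty$.

**Lemma 9.** *Let $\varphi\in C^1(\mathbb R^d;\mathbb R^d)$, let $|D\varphi|=\max_i|\partial_i\varphi|$, and let $B$ be a ball of radius $r$. For all $m\in\mathbb Z$, with $c=c(d)$,*

$$\sup_{x,y\in B}|\varphi(x)-\varphi(y)|\le c\,2^mr+c\,\omega_m\Big(\int_B\Psi(|D\varphi|)\Big)^{1/d}.$$

*Proof.* Let $\varphi_B$ be the mean of $\varphi$ over $B$. We use the standard inequalities [GT, Lemmas 7.16 and 7.12]

$$|\varphi(x)-\varphi_B|\le c\int_B|D\varphi(y)|\,|x-y|^{1-d}dy,\qquad\int_E|x-y|^{1-d}dy\le c|E|^{1/d}.$$

With $E_k=B\cap\{2^k\le|D\varphi|<2^{k+1}\}$, they bound the oscillation by $c2^mr+c\sum_{k\ge m}2^k|E_k|^{1/d}$. By Hölder's inequality, the sum is at most $\omega_m(\sum_k\Psi(2^k)|E_k|)^{1/d}$. ∎

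We now modify $g$ so that Hypothesis 2 holds. Fix $(t,\omega)$. By Hypothesis 1, $g(\cdot,t,z)$ is locally integrable for $\nu$-a.e. $z\in U_0$. Let $g_n$ be its convolution with a smooth probability density supported in $B(0,1/n)$. Jensen's inequality shows that $g_n$ satisfies (2) with $\Psi$ and $2K_t$ in place of $\Phi$ and $K_t$. Fatou's lemma, applied to difference quotients, then gives for every ball $B$

$$\int_{U_0}\int_B\Psi(|Dg_n(x,t,z)|)\,dx\,\nu(dz)\le2dK_t|B| .\tag{12}$$

By Fatou's lemma again, for a.e. $z$ the inner integrals are bounded along a subsequence. This subsequence is locally equicontinuous inside $B$, by Lemma 9 with $m$ large. It also converges to $g(\cdot,t,z)$ in $L^1(B)$. Hence, for a.e. $z$, the function $g(\cdot,t,z)$ agrees almost everywhere with a continuous function, and the whole sequence $g_n$ converges to that function locally uniformly.

Define $\bar g(\cdot,t,z)=\lim_ng_n(\cdot,t,z)$ when this locally uniform limit exists, and $\bar g(\cdot,t,z)=0$ otherwise. Then $\bar g$ is jointly measurable and continuous in $x$. Moreover,

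$$\|g_n(x,t,\cdot)-g(x,t,\cdot)\|_{L^2(U_0,\nu)}\le\sqrt{K_t}/n,$$

so $\bar g(x,t,\cdot)=g(x,t,\cdot)$ $\nu$-a.e. on $U_0$ for every $(x,t,\omega)$. Replacing $g$ by $\bar g$ therefore changes no solution.

Finally, use Lemma 9 with $m$ so negative that $c2^m\le1/2$. By (12) and Fatou's lemma, the oscillation of $\bar g$ satisfies

$$\int_{U_0}\big(\operatorname{osc}(x,r;t,z)-r/2\big)_+^d\,\nu(dz)\le CK_tr^d ,$$

with $C=C(d,\Psi)$. This implies (4), with $K$ multiplied by a constant. Theorem 1 now applies. ∎

### 5.2 Necessity: Theorem 2(c)

Let $d\ge2$, suppose that (3) fails, and put $\Psi(u)=\Phi(u)+u^2$.

**Lemma 10.** *For every $\varepsilon>0$ there is a smooth $\psi:\mathbb R^d\to[0,1]$, supported in $B(0,\varepsilon)$ and equal to $1$ near $0$, such that $\int\Psi(|\nabla\psi|)\le\varepsilon$.*

*Proof.* Let $w_k=1\wedge(2^{kd}/\Phi(2^k))^{1/(d-1)}$. Since (11) fails, $\sum w_k=\infty$. Also $\Psi(2^k)2^{-kd}\le2w_k^{1-d}$ for $k\ge1$.

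Take a smooth $\chi:\mathbb R^d\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,4)$, with $|\nabla\chi|\le1/2$. Put

$$S=\sum_{k=1}^nw_k,\qquad a_k=w_k/S,\qquad\psi(x)=\sum_{k=1}^na_k\,\chi(2^kx/a_k).$$

The support of $\psi$ lies in $B(0,2/S)$. On it, $|\nabla\psi(x)|\le2^k$, where $k$ is the largest index with $|x|\le4a_k2^{-k}$. Therefore

$$\int\Psi(|\nabla\psi|)\le c\sum_{k=1}^nw_k^{1-d}a_k^d=cS^{1-d}.$$

It suffices to take $n$ large. ∎

Let $\psi_n$, $n\ge1$, be given by Lemma 10 with $\varepsilon_n=2^{-n-3}$. Let $U=U_0=\mathbb N\times B(0,1/8)$, and let $\nu$ be the product of the counting measure and the uniform probability. Define

$$g(x,(n,y))=\psi_n(x-y)\,e_1,\qquad b(x)=\int_Ug(x,z)\,\nu(dz),\qquad\alpha=f=0 .$$

By Jensen's inequality along segments, the left side of (2), with $\Psi$ in place of $\Phi$, is at most $|B(0,1/8)|^{-1}\sum_n\varepsilon_n$. Furthermore,

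$$\nu\{z:g(x,z)\ne0\}\le\sum_n(8\varepsilon_n)^d\le1/3 .$$

So $b$ is bounded and Lipschitz, by the Cauchy–Schwarz inequality, and Hypothesis 1 holds. The equation becomes $dX_t=\int g(X_{t-},z)N(dt,dz)$. Each solution is piecewise constant, and the solutions can be constructed measurably in $(x,\omega)$.

Suppose that $\tilde X$ is a continuous modification of $x\mapsto X_t^{0,x}$. By Fubini's theorem, almost surely $\tilde X(x)=X^{0,x}_t$ for a.e. $x$.

Fix $n$. With probability $te^{-t}$ there is exactly one atom of type $n$ up to time $t$; call its mark $(n,y)$. On an extension of the probability space, choose an independent $\xi$, uniformly distributed in a ball around $0$ on which $\psi_n=1$. Put $x=y+\xi$ and $x'=x+2\varepsilon_ne_2$. Given the noise, these points have densities, so $\tilde X$ agrees with the solution at both of them almost surely.

The atoms of the other types are independent of $(y,\xi)$. With conditional probability at least $e^{-t}$, all their jump coefficients vanish at $x$ and $x'$ up to time $t$. In that case $X^{0,x'}_t=x'$. Also $X^{0,x}_t=x+e_1$, because $g$ vanishes outside $B(0,1/4)$.

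Thus, with probability at least $te^{-2t}$, the modulus of continuity of $\tilde X$ on $B(0,1)$ at scale $2\varepsilon_n$ is at least $1$. Letting $n\to\infty$ contradicts the continuity of $\tilde X$. ∎

### 5.3 Optimality of the oscillation exponent: Theorem 3

We build a cascade of jumps that stretches arbitrarily small cubes to a fixed size. By rescaling time, we may take $T=1$. For $k\ge1$, set

$$\lambda_k=2^{k^2},\quad H_1=1,\quad H_{k+1}=H_k/\lambda_k,\quad\mu_k=4^{(d+1)k}\lambda_k^{-d},\quad I_k=(2^{-k},2^{1-k}].$$

Note that $\sup_k\mu_k\lambda_k^q<\infty$ for every $q<d$. Divide $[0,1]^d$ into *level-$k$ cubes* of side $H_k$. Each has $\lambda_k^d$ children of level $k+1$.

*Step I: the coefficients.* Let $\delta_0=1/8$, and suppose that $\delta_{k-1}$ is given. Choose a smooth curve $\gamma_k:[0,1]\to[-H_k,H_k]^d$ with $\gamma_k(0)=0$, whose image is $\delta_{k-1}/4$-dense in that cube. Let $\varepsilon_k=\min\{H_{k+1}/8,\delta_{k-1}/4\}$.

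Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put

$$\psi_k(x)=\gamma_k\big(\chi(\kappa\log(\varepsilon_k/|x|))\big),\qquad\psi_k(0)=\gamma_k(1).$$

This map is smooth and supported in $B(0,\varepsilon_k)$. Its derivative has norm at most $C_k\kappa/|x|$, and vanishes for $|x|<\varepsilon_ke^{-1/\kappa}$. So $\int|\nabla\psi_k|^d\le C'_k\kappa^{d-1}$, and we can fix $\kappa>0$ so small that

$$|\psi_k|\le\sqrt dH_k,\qquad|\nabla\psi_k(x)|\le H_k/|x|,\qquad\int|\nabla\psi_k|^d\le H_{k+1}^d .\tag{13}$$

Then set $\delta_k=\min\{H_{k+1}/16,\ \delta_{k-1}/(4+4\operatorname{Lip}\psi_k)\}$.

The marks are pairs $z=(Q,y)$, where $Q$ is a cube of some level $k$ and $y\in[-H_{k+1}/4,H_{k+1}/4]^d$. For each $Q$, the measure $\nu$ is $\mu_k$ times the uniform probability in $y$. Writing $c_{Q'}$ for the centre of $Q'$, define

$$g(x,t,(Q,y))=1_{I_k}(t)\sum_{Q'\text{ child of }Q}\psi_k(x-c_{Q'}-y),\qquad b=\int g\,d\nu,\qquad\alpha=f=0 .$$

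Each summand is supported in the interior of its own cube $Q'$.

*Step II: the hypotheses.* Let $t\in I_k$. By (13), $\int|\nabla_xg(x,t,z)|^d\nu(dz)\le2^d\mu_k$. Integrating along segments gives (2) with $\Phi(u)=u^d$. Since $\nu\{z:g(x,t,z)\ne0\}\le\mu_k$, Hölder's inequality gives Hypothesis 1.

Consider now (4) with exponent $q\in(0,d)$. There are three cases.

- If $r\ge2\sqrt dH_k$, the integrand vanishes.
- If $H_{k+1}\le r<2\sqrt dH_k$, the ball meets a bounded number of level-$k$ cubes. The integral is at most $C\mu_k\lambda_k^q$.
- If $r<H_{k+1}$, the ball meets a bounded number of level-$(k+1)$ cubes. By (13), the oscillation of $\psi_k$ on $B(\xi,r)$ is at most $CH_kr/|\xi|$. Since $q<d$, the average over $y$ of $|x-c_{Q'}-y|^{-q}$ is at most $C_qH_{k+1}^{-q}$. The integral is at most $C_q\mu_k\lambda_k^q$.

These bounds are uniform in $k$, as required.

*Step III: the cascade.* Let $F=\mathrm{id}+g(\cdot,t,(Q,y))$, where $Q$ has level $k$ and $t\in I_k$. Let $Q'$ be a child of $Q$, and let $B\subset Q$ be an open ball of radius $\delta_{k-1}$. We claim that

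$$F(B')\subset B\quad\text{for some open ball }B'\subset Q'\text{ of radius }\delta_k .\tag{14}$$

Indeed, $\psi_k$ maps $B(0,\varepsilon_k)$ onto the image of $\gamma_k$. So for some $\xi$ with $|\xi|\le\varepsilon_k$, the point $F(c_{Q'}+y+\xi)$ is within $\delta_{k-1}/2$ of the centre of $B$. Take $B'$ centred at $c_{Q'}+y+\xi$.

Call a level-$k$ cube $Q$ *active* if there is exactly one atom $(t,(Q,y))$ with $t\in I_k$. These events are independent, and their probabilities are $p_k=\mu_k2^{-k}e^{-\mu_k2^{-k}}$. For some $c>0$ we have $\lambda_k^dp_{k+1}\ge c2^k$. So a given level-$k$ cube has no active child with probability at most $e^{-c2^k}$. Consequently, with probability at least $p_1\prod_k(1-e^{-c2^k})>0$, there is an infinite chain $Q_1\supset Q_2\supset\cdots$ of active cubes, with $Q_k$ of level $k$.

On this event, take two open balls of radius $1/8$ in $Q_1$, at distance $1/4$ from each other, and pull them back along the chain using (14). During $I_k$, a point in the interior of $Q_k$ is moved only by the unique atom of $Q_k$. Hence, for every $k$, there are rational points $x,x'\in Q_{k+1}$ with

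$$|X_1^{2^{-k},x}-X_1^{2^{-k},x'}|\ge1/4 .$$

For a regular flow, $X^{2^{-k}}$ would converge to $X^0$ in $\mathcal C_0$, so these maps would be equicontinuous on $Q_1$. Since $\operatorname{diam}Q_{k+1}\to0$, this is impossible. ∎

## 6. Controlled flows and the Dynamic Programming Principle

### 6.1 Regular flows for general predictable controls

Let the coefficients be deterministic and jointly measurable, and let them depend also on a parameter $c$ in a measurable space $\mathbf C$. A *control* is a predictable $\mathbf C$-valued process $a$. We denote by $X^{s,x,a}$ the solution of (1) with $c=a_t$.

**Corollary 11.** *Suppose that, for each $c$, the assumptions of Theorem 1, Theorem 2(a) or Theorem 2(b) hold with a constant $K(c)$. Assume that $K(\cdot)$ is measurable, and that the same case (and the same $\Phi$) applies to all $c$. Then the controlled equation generates a regular flow for every control with $\int_0^TK(a_t)\,dt<\infty$ a.s.*

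*Proof.* Substituting $a_t$ for $c$ gives predictable coefficients that satisfy the same assumptions with $K_t=K(a_t)$. ∎

Under the assumptions of [BP], we may take $K$ constant and $\Phi(u)=u^{d+1}$. Every predictable control is then covered.

### 6.2 Statement of the DPP

Let $U$ be a Polish space, and let $\mathbf C$ be a nonempty Borel subset of a Polish space. Let $(\mathcal F_t)$ be the augmented filtration of $(W,N)$. We assume only that the coefficients are Borel and satisfy Hypothesis 1 with a constant independent of $c$. Let $\ell$ and $j$ be Borel functions bounded from below, and put

$$J(s,x,a)=\mathbb E\Big[\int_s^T\ell(r,X^{s,x,a}_r,a_r)\,dr+j(X_T^{s,x,a})\Big],\qquad V(s,x)=\sup_aJ(s,x,a).$$

**Theorem 12.** *The function $V$ is universally measurable. For every $(s,x)$, every control $a$ and every stopping time $\theta$ with values in $[s,T]$,*

$$J(s,x,a)\le\mathbb E\Big[\int_s^\theta\ell(r,X^{s,x,a}_r,a_r)\,dr+V(\theta,X^{s,x,a}_\theta)\Big]\le V(s,x).\tag{15}$$

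*In particular, $V(s,x)$ equals both the $\sup_a\inf_\theta$ and the $\sup_a\sup_\theta$ of the middle term.*

Thus the DPP also holds in cases where no regular flow exists.

### 6.3 Proof of the DPP

By monotone convergence, we may assume that $\ell$ and $j$ are bounded. We may also take $\mathbf C=[0,1]$: identify $\mathbf C$ with a Borel subset of $[0,1]$, and compose the data with a Borel retraction onto that subset.

Controls, stopping times and solutions are functionals of $(W,N)$. So we may work on the canonical space $\Omega$ of the noise, which is standard Borel. Every predictable process is indistinguishable from one that is measurable for the predictable $\sigma$-algebra $\mathcal P^0$ of the uncompleted filtration. We use such versions. Note that $\mathcal P^0$ is countably generated.

Let $\omega\otimes_r\omega'$ be the noise that follows $\omega$ on $[0,r]$ and the increments of $\omega'$ on $(r,T]$. For a $\mathcal P^0$-measurable $H$, put $H^{r,\omega}(t,\omega')=H(t,\omega\otimes_r\omega')$. This is jointly measurable in $(r,\omega)$ and $(t,\omega')$, with the latter pair carrying $\mathcal P^0$. It depends on $\omega'$ only through the increments after time $r$.

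*Step I: conditioning.* Write $X=X^{s,x,a}$ and $\tilde\omega=\omega\otimes_{\theta(\omega)}\omega'$. The strong Markov property of the noise states that, for bounded Borel $F$,

$$\mathbb E[F|\mathcal F_\theta](\omega)=\int F(\tilde\omega)\,\mathbb P(d\omega')\quad\text{a.s.}\tag{16}$$

In particular, $\tilde\omega$ has law $\mathbb P$ under $\mathbb P\otimes\mathbb P$. Applying (16) to $\xi$ and $\xi^2$, for bounded $\xi$, shows that $\xi(\tilde\omega)=\xi(\omega)$ a.s. for every $\mathcal F_\theta$-measurable $\xi$.

Consider a stochastic integral of $H$ over $(\theta,t]$, with respect to $W$ or $\widetilde N$. For a.e. $\omega$, its value at $\tilde\omega$ is, as a function of $\omega'$, a version of the integral of $H^{\theta(\omega),\omega}$ over $(\theta(\omega),t]$. For elementary $H$ this is an identity between finite sums. For square-integrable $H$, choose elementary approximations with summable $L^2$ errors. By Fubini's theorem, their sections converge in $L^2$ for a.e. $\omega$, so the identity passes to the limit. The general case follows by stopping. For the drift and the large jumps, the corresponding identity holds pathwise.

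Hence, for a.e. $\omega$, the process $\omega'\mapsto X(\tilde\omega)$ solves the equation from $(\theta(\omega),X_\theta(\omega))$ with control $a^{\theta(\omega),\omega}$. By pathwise uniqueness and (16),

$$J(s,x,a)=\int\Big[\int_s^{\theta(\omega)}\ell(r,X_r,a_r)(\omega)\,dr+J\big(\theta(\omega),X_\theta(\omega),a^{\theta(\omega),\omega}\big)\Big]\mathbb P(d\omega).\tag{17}$$

Once $V$ is known to be universally measurable, (17) gives the first inequality in (15).

*Step II: selection.* Let $\mathcal V$ be the Polish space of $[0,1]$-valued classes in $L^2(\mathcal P^0,dt\otimes\mathbb P)$. Fix increasing finite partitions that generate $\mathcal P^0$. Taking the upper limit of the conditional expectations of $u$ on these partitions gives a representative $\mathrm e(u)$ of each $u\in\mathcal V$, jointly measurable in $(u,t,\omega)$. The value of $J$ depends only on the class of the control.

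For $\gamma=(u,\omega_0)\in\mathcal V\times\Omega$, put

$$\pi^{s,\gamma}=\mathrm e(u)^{s,\omega_0},\qquad\hat J(s,x,\gamma)=J(s,x,\pi^{s,\gamma}).$$

Stochastic integrals and limits in probability of jointly measurable families have jointly measurable versions [SY]. The solution is obtained by Picard iteration and interlacing, so it has a version that is measurable in $(s,x,\gamma)$. Thus $\hat J$ is Borel.

Formula (17) with $\theta\equiv s$ gives $J(s,x,\mathrm e(u))=\int\hat J(s,x,(u,\omega_0))\,\mathbb P(d\omega_0)$. Therefore $V=\sup_\gamma\hat J(\cdot,\cdot,\gamma)$.

For a bounded Borel function on a product of standard Borel spaces, the supremum in one variable is universally measurable and admits universally measurable $\varepsilon$-optimal selectors [BS, Propositions 7.47 and 7.50]. So $V$ is universally measurable, and for each $\varepsilon>0$ there is a universally measurable $\gamma_\varepsilon$ with $\hat J(r,y,\gamma_\varepsilon(r,y))\ge V(r,y)-\varepsilon$ for all $(r,y)$.

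*Step III: pasting.* Change $\gamma_\varepsilon$ on a null set for the law of $(\theta,X_\theta)$ so that it becomes Borel, and put $\gamma=\gamma_\varepsilon(\theta,X_\theta)$. Define

$$\bar a(t,\omega)=\begin{cases}a(t,\omega),&t\le\theta(\omega),\\ \pi^{\theta(\omega),\gamma(\omega)}(t,\omega),&t>\theta(\omega).\end{cases}$$

This control is predictable, because $\theta$ and $\gamma$ are $\mathcal F_\theta$-measurable. Its solution agrees with $X$ up to time $\theta$.

Almost surely, $\theta(\tilde\omega)=\theta(\omega)$ and $\gamma(\tilde\omega)=\gamma(\omega)$. Moreover, $\pi^{r,\gamma}$ uses only the noise after time $r$. Hence, for a.e. $\omega$, the controls $\bar a^{\theta(\omega),\omega}$ and $\pi^{\theta(\omega),\gamma(\omega)}$ agree almost surely on $(\theta(\omega),T]$. Applying (17) to $\bar a$, we get

$$V(s,x)\ge J(s,x,\bar a)\ge\mathbb E\Big[\int_s^\theta\ell(r,X_r,a_r)\,dr+V(\theta,X_\theta)\Big]-\varepsilon .$$

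Letting $\varepsilon\downarrow0$ proves the second inequality in (15). ∎
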